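\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}

\DeclareMathOperator{\dist}{dist}

\title{Doubly biased component games at the critical bias}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two players take turns claiming the edges of a $d$-regular graph on $n$ vertices. Maker claims $m$ edges per move and tries to build a large connected component, and Breaker claims $b$ edges per move. Breaker keeps all components bounded when $b>(d-2)m$, while for $b<(d-2)m$ Maker builds a component of linear size on almost every such graph. How large a component can Maker build when $b=(d-2)m$?

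We show that, for all fixed $d\ge3$ and $m\ge1$, Breaker can keep every component polylogarithmic in $n$. This proves a conjecture of Hod and Naor, who had treated the case $m=1$.
\end{abstract}

\section{Introduction}\label{sec:intro}
Let $G=(V,E)$ be a finite simple graph. In the $(m:b)$ \emph{component game} on $G$, studied by Hod and Naor~\cite{HN}, all edges are initially \emph{free}. In each round Maker claims $m$ free edges, and then Breaker claims $b$ free edges. A player who finds too few free edges takes all that remain, and the game ends. The \emph{size} of a component is its number of vertices. We write $s(G;m,b)$ for the largest $s$ such that Maker can ensure that her graph has a component of size at least~$s$, and $s(n,d;m,b)$ for the maximum of $s(G;m,b)$ over all $d$-regular graphs on $n$ vertices.

Fix $d\ge3$, $m$ and $b$. Hod and Naor showed that $s(n,d;m,b)$ is bounded if $b>(d-2)m$ and linear in $n$ if $b<(d-2)m$. At the \emph{critical bias} $b=(d-2)m$ they solved the case $m=1$, where the answer is $\Theta(\log n)$. For general $m$ they conjectured that Breaker can keep all components of size $o(n)$, and suggested that a polylogarithmic, or even logarithmic, bound might hold.

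We prove the conjecture, with a polylogarithmic bound.

\begin{thm}\label{thm:main}
For every $d\ge3$, every $m\ge1$ and every $d$-regular graph $G$ on $n$ vertices,
\[
 s\big(G;m,(d-2)m\big)\le\big(17d^2\lceil\log_2 n\rceil\big)^{5(m+1)d}.
\]
\end{thm}

Together with~\cite{HN} and the simple lower bound in Section~\ref{subsec:discussion}, this shows that the game has a double jump for every bias of Maker:
\[
 s(n,d;m,b)=
 \begin{cases}
  \Theta(1), & b>(d-2)m,\\
  (\log n)^{\Theta(1)}, & b=(d-2)m,\\
  \Theta(n), & b<(d-2)m.
 \end{cases}
\]
The implicit constants may depend on $d$, $m$ and $b$. We do not determine the power of the logarithm in the middle line (see Section~\ref{subsec:open}).

\subsection{Background}
When Maker has to connect all the vertices, the component game is the classical connectivity game. Lehman~\cite{Leh} solved its unbiased version on every graph. On the complete graph, the threshold bias was estimated by Chv\'atal and Erd\H{o}s~\cite{CE} and determined asymptotically by Gebauer and Szab\'o~\cite{GS}. The doubly biased version was studied by Hefetz, Mikala\v{c}ki and Stojakovi\'c~\cite{HMS}.

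Breaker wins the connectivity game by isolating one vertex, whereas in the component game he has to defend the whole board. Hod and Naor~\cite{HN} observed that if he always replies next to the component which Maker has just enlarged, then at the critical bias every component is left with at most $d$ free edges. This does not by itself stop a component from growing. For $m=1$ they combined it with an orientation of $G$ having no sinks and no long directed paths, and forced Maker's components to be directed trees of bounded width. The $(1:b)$ game on sparse binomial random graphs was later analyzed by Hod, Krivelevich, M\"uller, Naor and Wormald~\cite{HKMNW}.

The strategy of~\cite{HN} relies on Breaker replying after every single edge: once Maker takes an edge entering a vertex, he removes the other edges entering it. For $m\ge2$ she can take two such edges in one move and join two large trees. We are not aware of an earlier sublinear bound at the critical bias, even for the $(2:2)$ game on cubic graphs.

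We use both the count of free edges and the idea of a sinkless orientation from~\cite{HN}. Three further ingredients have precedents elsewhere. Obtaining a winning strategy from a random one that succeeds with positive probability is an argument of Bednarska and \L uczak~\cite{BL}. A union bound over trees of unlikely events appears in Beck's algorithmic local lemma~\cite{Beck}. Short cycles and contraction of clusters are standard tools for constructing sinkless orientations in distributed computing~\cite{GhSu,Balliu}.

\subsection{Outline of Breaker's strategy}\label{subsec:outline}
\textbf{Exits.} Breaker leaves each component exactly $d$ \emph{open} half-edges, through which it may continue to grow. When Maker merges several components, his only decision is which $d$ half-edges of the union remain open.

\textbf{Cells and pointers.} Before the game, Breaker partitions $V$ into connected \emph{cells} of size $O(\log^2n)$, each containing a cycle. Every vertex points to a neighbor in its cell, so that following the pointers leads to the cycle and then around it. Once a component has spread far enough we call it \emph{large}, and from then on Breaker leaves it only pointers. If Maker uses one of them, he can replace it by a pointer further along the same route. Hence the exits of a large component can be kept inside at most $d$ fixed cells, whose location we mark by a vertex called an \emph{anchor}.

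\textbf{Choosing an anchor.} When large components merge, Breaker retains the anchor of one of them, together with the continuations of its exits, and closes everything else. The \emph{weight} of a component is the number of anchors ever created in it, and the surviving anchor is chosen at random with probability proportional to weight. Each anchor thus plays a fair game, and reaches weight $\sigma$ with probability at most $1/\sigma$. Moreover, $k$ given anchors all reach this weight with probability at most $\sigma^{-k}$, whatever Maker does.

\textbf{Heavy anchors are scattered.} Two anchors can compete only if their cells are close, so each anchor has polylogarithmically many possible rivals. We take $\sigma$ to be a constant times this number. A component of very large weight would contain a large tree of anchors that have all reached weight $\sigma$, in which adjacent anchors are close. A union bound shows that such a tree is unlikely to exist.

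\subsection{Outline of the paper}
Section~\ref{sec:prelim} introduces open half-edges and pointer structures, and reduces Theorem~\ref{thm:main} to a partition lemma (Lemma~\ref{lem:cells}) and a bound in terms of the cell size (Proposition~\ref{prop:technical}). Section~\ref{sec:growth} describes the strategy and proves the estimates that hold for every choice of surviving anchors. In Section~\ref{sec:technical} we make this choice random, prove Proposition~\ref{prop:technical}, and then prove the auxiliary lemmata.

\subsection{Discussion}\label{subsec:discussion}
The bound in Theorem~\ref{thm:main} cannot be made smaller than logarithmic. Suppose that $G$ has girth $g$, and let Maker grow a single tree $T$. As long as $|T|<g$ the tree is induced, so $(d-2)|T|+2$ edges leave it. Breaker has claimed at most $(d-2)(|T|-1)$ edges, so Maker can continue. Thus $s(G;m,(d-2)m)\ge g$, and there are arbitrarily large $d$-regular graphs with $g\ge\log_{d-1}n-O(1)$~\cite{ES}.

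The theorem extends to graphs of maximum degree at most $d$, with $2dn$ in place of~$n$. Take $2d$ copies of such a graph, and join the copies of each vertex $v$ by a $(d-\deg v)$-regular bipartite graph. The result is $d$-regular, and Breaker's strategy for it applies in particular when Maker plays inside one copy.

Finally, $m$ need not be constant. For fixed $d$, the bound is $n^{o(1)}$ whenever $m=o(\log n/\log\log n)$.

\subsection{Open problems}\label{subsec:open}
The strongest form of the suggestion of Hod and Naor remains open.

\begin{problem}
Is $s(n,d;m,(d-2)m)=O(\log n)$ for all fixed $d\ge3$ and $m\ge2$?
\end{problem}

Our pointers are fixed before the game starts, so Breaker never steers a component towards an edge that he has already claimed. Doing so seems a natural way to improve the bound. It might also help when Maker's bias is large.

\begin{problem}
For fixed $d\ge3$, is $s(n,d;m,(d-2)m)$ bounded by a polynomial in $m$ and $\log n$?
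\end{problem}

\section{Preliminaries}\label{sec:prelim}
\textbf{Notation and conventions.}
Throughout, $G=(V,E)$ is a $d$-regular graph on $n$ vertices, $d\ge3$, Breaker's bias is $(d-2)m$, and $L:=\lceil\log_2n\rceil$. A \emph{component} is a component of Maker's graph on the vertex set $V$, so an untouched vertex is a component. Our arguments allow Maker to claim fewer than $m$ edges in a move. When our strategy prescribes fewer than $(d-2)m$ edges, Breaker completes his move arbitrarily. These additional edges only restrict Maker and play no role below.

\textbf{Merges.}
We keep track of a forest $F$ of Maker's edges that has the same components as her graph. Initially $F$ is empty. After each of her moves we add to $F$ a maximal set of her new edges that keeps it a forest.

Suppose that a component $C$ receives $k\ge1$ new forest edges in some round. Then $C$ is the union of $k+1\le m+1$ components of the previous round, called its \emph{constituents}, and the new forest edges form a tree on the constituents. We call the formation of $C$ a \emph{merge}. Different merges of one round involve disjoint sets of vertices, and we handle them one at a time.

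\textbf{Open half-edges.}
A \emph{half-edge} is a pair $(v,e)$ with $v\in e\in E$. It belongs to the component of~$v$. A half-edge is \emph{used} if $e\in F$, and every other half-edge is either \emph{open} or \emph{closed}. Initially all half-edges are open. Breaker maintains the following at the end of each round.
\begin{itemize}
\item[(O)] Every component has exactly $d$ open half-edges, and both halves of every free edge are open.
\end{itemize}
The edge of an open half-edge need not be free.

By (O), both halves of a new forest edge were open at the start of the round. Hence a merge with $k$ new forest edges leaves
\[
 (k+1)d-2k=d+(d-2)k
\]
open half-edges in $C$. Breaker chooses $d$ of them to \emph{keep}, closes the others, and claims every free edge that now has a closed half. The values of $k$ in one round sum to at most $m$, so he claims at most $(d-2)m$ edges. Thus any choice of $d$ half-edges to keep at each merge gives a legal move that restores~(O).

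\subsection{The pointer structure}
\begin{defn}
A \emph{pointer structure} on $G$ is a map $\pi\colon V\to V$ such that $v\pi(v)\in E$ and $\pi(\pi(v))\ne v$ for all $v\in V$. The edges $v\pi(v)$ are the \emph{pointer edges}, and the half-edge $p(v):=(v,v\pi(v))$ is the \emph{pointer} of $v$. The \emph{cells} are the vertex sets of the connected components of the graph formed by the pointer edges.
\end{defn}

The condition $\pi(\pi(v))\neq v$ says that exactly one half of each pointer edge is a pointer. Two cells are adjacent if an edge of $G$ joins them. For $u,v\in V$ we write $\dist(u,v)$ for the distance between their cells in the resulting graph of cells.

Given the current forest $F$, a \emph{piece} is a connected component of the spanning subgraph formed by the pointer edges of~$F$. Each piece lies inside one cell and inside one component. A vertex $v$ is a \emph{root} if $v\pi(v)\notin F$.

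\begin{claim}\label{clm:pieces}
Each piece has exactly one root, and iterating $\pi$ from any of its vertices leads to that root along edges of $F$. A component containing $j$ forest edges that are not pointer edges has $j+1$ pieces.
\end{claim}
\begin{proof}
A piece with $q$ vertices is a tree with $q-1$ edges. Each of these edges carries the pointer of exactly one vertex, so exactly one vertex is a root. Iterating $\pi$ until a root is met gives a non-backtracking walk in a finite tree, which must end. The last statement holds because deleting $j$ edges from a tree leaves $j+1$ trees.
\end{proof}

We write $\rho(v)$ for the root of the piece of $v$. A component is \emph{small} if it has fewer than $d$ pieces, and \emph{large} otherwise. By Claim~\ref{clm:pieces}, a merge with a large constituent produces a large component.

\subsection{Proof of the main theorem}
Theorem~\ref{thm:main} follows from two independent statements. The first is proved in Section~\ref{subsec:aux}, and the second in Section~\ref{subsec:union}.

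\begin{lem}\label{lem:cells}
The graph $G$ has a pointer structure whose cells have size at most $288d^3L^2$.
\end{lem}

\begin{prop}\label{prop:technical}
If $G$ has a pointer structure whose cells have size at most $K$, then
\[
 s\big(G;m,(d-2)m\big)\le 8(m+1)L\,(dK)^{2(m+1)d+2}.
\]
\end{prop}

\begin{proof}[Reduction of Theorem~\ref{thm:main} to Lemma~\ref{lem:cells} and Proposition~\ref{prop:technical}]
Put $x:=17d^2L$ and $K:=288d^3L^2$. Then $dK\le x^2$ and $8(m+1)L\le x^{m+1}$, so
\[
 s\big(G;m,(d-2)m\big)\le x^{4(m+1)d+m+5}\le x^{5(m+1)d}.
\]
The last inequality holds because $(m+1)d\ge3m+3\ge m+5$.
\end{proof}

\section{Component growth}\label{sec:growth}
From here until the end of Section~\ref{subsec:union}, we fix an integer $K$ and a pointer structure whose cells have size at most~$K$.

\subsection{Anchors and Breaker's strategy}\label{subsec:strategy}
During the game some vertices are declared \emph{anchors}. Each large component contains exactly one \emph{active} anchor, and its other anchors are \emph{retired}. Small components contain no anchors. When an anchor $a$ is created it receives a \emph{territory} $S(a)\subseteq V$, which never changes and satisfies
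\begin{equation}\label{eq:territory}
\begin{gathered}
 a\in S(a),\qquad S(a)\text{ is a union of at most $d$ cells},\\
 \dist(u,v)\le d-1\quad\text{for all }u,v\in S(a).
\end{gathered}
\end{equation}
In addition to (O), Breaker maintains the following at the end of each round.
\begin{itemize}
\item[(S)] In a small component, the pointer of every root is open.
\item[(L)] In a large component with active anchor $a$, every open half-edge is the pointer of a vertex of $S(a)$.
\end{itemize}
Both hold at the start, when all components are single vertices.

Consider a merge forming a component $C$. Let $\rho$ and $\rho'$ be the root maps before and after Maker's move. The next proposition shows that open pointers can be followed through the merge.

\begin{prop}\label{prop:follow}
Suppose that \textup{(O)}, \textup{(S)} and \textup{(L)} hold at the start of the round.
\begin{itemize}
\item[\textup{(a)}] If $v\in C$ and $p(v)$ is open at the start of the round, then $p(\rho'(v))$ is open after Maker's move.
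\item[\textup{(b)}] If $u$ and $v$ are distinct roots of the same constituent, then $\rho'(u)\ne\rho'(v)$.
\end{itemize}
\end{prop}
\begin{proof}
For (a) we use induction on the number of applications of $\pi$ leading from $v$ to $\rho'(v)$. If $v=\rho'(v)$, then $p(v)$ has not become used, so it is still open.

Otherwise $e=v\pi(v)$ is a new forest edge. By (O), its other half $(\pi(v),e)$ was open at the start of the round. This half-edge is not a pointer, so by (L) the constituent containing $\pi(v)$ is small. Let $v_1:=\rho(\pi(v))$. By (S), $p(v_1)$ was open at the start of the round. The vertex $v_1$ lies strictly after $v$ on the route from $v$ to $\rho'(v)$, and $\rho'(v_1)=\rho'(v)$. The induction hypothesis for $v_1$ completes the proof of~(a).

For (b), note that $u$ and $v$ were in different pieces before Maker's move. So the forest path between them, which lies in their constituent, contains an edge that is not a pointer edge. After the move this is still the unique forest path between them, so they remain in different pieces.
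\end{proof}

Breaker answers the merge according to one of three rules.

\medskip
\noindent\textbf{Rule 1: $C$ is small.}
All constituents are then small. Every root of $C$ was already a root before the move, so by (S) its pointer is open. Breaker keeps these pointers, of which there are fewer than $d$, and further arbitrary open half-edges of $C$ up to a total of~$d$. This preserves~(S).

\medskip
\noindent\textbf{Rule 2: $C$ is large and all its constituents are small.}
As in Rule~1, the pointers of all roots of $C$ are open. The forest edges that are not pointer edges join the pieces of $C$ into a tree with at least $d$ nodes. Breaker chooses $d$ pieces forming a subtree, and keeps the pointers of their roots. He declares one of these roots, $a$, to be the active anchor of~$C$, and lets $S(a)$ be the union of the cells containing the $d$ pieces. Then \eqref{eq:territory} and (L) hold. The vertex $a$ was not an anchor before, since it lay in a small component.

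\medskip
\noindent\textbf{Rule 3: $C$ has a large constituent.}
Breaker selects one large constituent $A$, the \emph{winner}. We postpone the method of selection to Section~\ref{subsec:choice}. Let $a$ be the active anchor of $A$. By (L), the open half-edges of $A$ at the start of the round were $p(v_1),\dots,p(v_d)$ for distinct vertices $v_i\in S(a)$. These vertices were roots, since their pointers were unused. Breaker keeps
\[
 p(\rho'(v_1)),\ \dots,\ p(\rho'(v_d)),
\]
which are $d$ distinct open half-edges of $C$ by Proposition~\ref{prop:follow}. The anchor $a$ becomes the active anchor of $C$. The active anchors of the other large constituents retire, and we call them \emph{children} of~$a$. Since $\rho'(v_i)$ lies in the cell of $v_i$, it belongs to $S(a)$, so (L) is preserved.

\medskip
The \emph{weight} $w(A)$ of a large component $A$ is the number of anchors in it, active or retired. By induction on the merges, these anchors form a tree under the child relation, rooted at the active anchor. A retired anchor never gains further descendants.

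\subsection{Local growth bounds}
The two bounds of this subsection hold however the winners are selected. The first says that it suffices to control the weight.

\begin{prop}\label{prop:size}
A small component has size at most $(d-1)K$. A large component $A$ has size at most $(m+1)(dK)^2\,w(A)$.
\end{prop}
\begin{proof}
A small component has at most $d-1$ pieces, each inside a cell, which gives the first statement.

Consider a merge in which an anchor $a$ is the active anchor of the winner. Some new forest edge is incident to the winner, and its half in the winner was open. By (L), this half-edge is the pointer of a vertex of $S(a)$, and it now becomes used forever. As $|S(a)|\le dK$, there are at most $dK$ such merges. Including the merge that created $a$, at most $dK+1$ merges produce a component whose active anchor is~$a$.

Each vertex of $A$ first entered a large component as a member of a small constituent of some merge. Charge the vertex to the active anchor resulting from that merge, which is an anchor of $A$. A merge has at most $m+1$ constituents, so each anchor is charged at most
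\[
 (dK+1)(m+1)(d-1)K\le(m+1)(dK)^2
\]
times.
\end{proof}

Say that $u,v\in V$ are \emph{close} if $\dist(u,v)<(m+1)d$, and put
\[
 \Delta:=(dK)^{(m+1)d}.
\]
Closeness depends only on the pointer structure, and not on the play.

\begin{prop}\label{prop:close}
Every vertex is close to at most $\Delta$ vertices, and every anchor is close to each of its children.
\end{prop}
\begin{proof}
A cell is adjacent to at most $dK$ cells. Writing $r=(m+1)d$, the number of vertices close to a given one is therefore at most
\[
 K\sum_{i=0}^{r-1}(dK)^i\le 2K(dK)^{r-1}\le\Delta.
\]

Now consider a merge in which $a'$ becomes a child of $a$. For a constituent $B$, define $B^*:=B$ if $B$ is small, and let $B^*$ be the territory of its active anchor if $B$ is large. Any two vertices of $B^*$ are at distance at most $d-1$. For large $B$ this is~\eqref{eq:territory}. For small $B$ it holds because a forest path inside $B$ has at most $d-2$ edges that are not pointer edges.

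By (O) and (L), a new forest edge between constituents $B_1$ and $B_2$ has one endpoint in $B_1^*$ and the other in $B_2^*$, and these endpoints are at distance at most one. The constituents of $a$ and $a'$ are linked by a path of at most $m+1$ constituents and at most $m$ new forest edges. Since each anchor lies in its own territory,
\[
 \dist(a,a')\le(m+1)(d-1)+m<(m+1)d.\qedhere
\]
\end{proof}

\section{Proof of the main technical statement}\label{sec:technical}

\subsection{Selecting the winner}\label{subsec:choice}
We now complete Rule~3. If the large constituents of the merge are $A_1,\dots,A_j$, Breaker uses fresh randomness to select $A_i$ as the winner with probability
\begin{equation}\label{eq:lottery}
 \frac{w(A_i)}{w(A_1)+\dots+w(A_j)}.
\end{equation}
The denominator is the weight of the merged component, since Rule~3 creates no anchor.

Put $\sigma:=8\Delta$. A vertex is \emph{heavy} if at some time it is the active anchor of a component of weight at least~$\sigma$. Equivalently, it is an anchor which at the end of the game has at least $\sigma$ descendants, counting itself. In particular, the parent of a heavy anchor is heavy.

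The following lemma, proved in Section~\ref{subsec:aux}, is the only place where \eqref{eq:lottery} is used.

\begin{lem}\label{lem:heavy}
Fix a deterministic strategy of Maker. For every $U\subseteq V$,
\[
 \Pr\big(\text{all vertices of $U$ are heavy}\big)\le\sigma^{-|U|}.
\]
\end{lem}

\subsection{Trees of heavy anchors}\label{subsec:union}
\begin{proof}[Proof of Proposition~\ref{prop:technical}]
Fix a deterministic strategy of Maker, and let Breaker play as above. Put $k:=L+1$. Call a set of $k$ vertices \emph{linked} if it is the vertex set of a tree in which adjacent vertices are close.

There are at most $4^k$ rooted plane trees with $k$ nodes. Given such a tree, its root can be placed in $n$ ways, and by Proposition~\ref{prop:close} each further node can be placed close to its parent in at most $\Delta$ ways. Hence there are at most $n(4\Delta)^k$ linked sets. By Lemma~\ref{lem:heavy}, the probability that some linked set consists of heavy vertices is at most
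\begin{equation}\label{eq:union}
 n(4\Delta)^k\sigma^{-k}=n2^{-L-1}\le\tfrac12.
\end{equation}

Suppose that no linked set consists of heavy vertices, and let $A$ be a large component at the end of the game. We claim that
\begin{equation}\label{eq:weight}
 w(A)\le L\Delta\sigma=8L\Delta^2.
\end{equation}
Let $h$ be the number of heavy anchors in $A$. If $h=0$, then $w(A)<\sigma$. Otherwise the heavy anchors form a subtree, containing the root, of the tree of anchors of~$A$. By Proposition~\ref{prop:close}, adjacent anchors in this subtree are close. If $h\ge k$ it would contain a linked set, so $h\le L$.

Every anchor of $A$ that is not heavy descends from, or equals, a non-heavy child of a heavy anchor. By Proposition~\ref{prop:close} there are at most $h\Delta$ such children, and each has at most $\sigma-1$ descendants, counting itself. Therefore $w(A)\le h+h\Delta(\sigma-1)\le L\Delta\sigma$, which proves~\eqref{eq:weight}.

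By \eqref{eq:union}, \eqref{eq:weight} and Proposition~\ref{prop:size}, with probability at least $\frac12$ every component has size at most
\[
 (m+1)(dK)^2\cdot 8L\Delta^2=8(m+1)L\,(dK)^{2(m+1)d+2}.
\]
So no strategy of Maker guarantees a larger component. The game is finite and has perfect information, so Breaker also has a deterministic strategy that enforces this bound.
\end{proof}

\subsection{Proofs of auxiliary lemmata}\label{subsec:aux}
\begin{proof}[Proof of Lemma~\ref{lem:heavy}]
To each $u\in U$ we attach a number $X_u$, updated after every merge:
\[
 X_u:=
 \begin{cases}
  1, & \text{if $u$ has not been declared an anchor},\\
  \min\{w(A),\sigma\}, & \text{if $u$ is the active anchor of a component $A$},\\
  \sigma, & \text{if $u$ is retired and heavy},\\
  0, & \text{if $u$ is retired and not heavy}.
 \end{cases}
\]
Whether a retired anchor is heavy is already decided when it retires, so $X_u$ is determined by the history of the game. Let $Z:=\prod_{u\in U}X_u$. Initially $Z=1$. We show that $Z$ is a supermartingale.

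Rules 1 and 2 do not change any $X_u$, since a newly created anchor has a component of weight one. Consider a merge under Rule~3, with large constituents $A_1,\dots,A_j$ and active anchors $a_1,\dots,a_j$. Condition on the history up to the selection of the winner. Let $W:=\sum_iw(A_i)$, and let
\[
 J:=\{i:\ a_i\in U\text{ and }w(A_i)<\sigma\}.
\]
If $a_i\in U$ and $w(A_i)\ge\sigma$, then $X_{a_i}$ equals $\sigma$ both before and after the merge, whether or not $A_i$ wins. So only the factors $X_{a_i}$ with $i\in J$ can change, and there are three cases.
\begin{itemize}
\item If $J=\varnothing$, then $Z$ does not change.
\item If $|J|\ge2$, then some $a_i$ with $i\in J$ retires without being heavy, and $Z$ becomes zero.
\item If $J=\{i\}$, then $X_{a_i}$ changes from $w(A_i)$ to $\min\{W,\sigma\}$ with probability $w(A_i)/W$, and to zero otherwise. Its new expectation is at most $w(A_i)$.
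\end{itemize}
In each case the conditional expectation of $Z$ does not increase. There are at most $n-1$ merges, so the final value of $Z$ has expectation at most one. It is non-negative, and it equals $\sigma^{|U|}$ when all vertices of $U$ are heavy. The lemma follows from Markov's inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cells}]
It suffices to partition $V$ into sets of size at most $288d^3L^2$, each inducing a connected subgraph that contains a cycle. Indeed, in each such set we choose a cycle and let $\pi$ go around it, and every other vertex points to a neighbor in the set that is closer to the cycle within the set. As $G$ is simple, the cycle has length at least three, so $\pi(\pi(v))\neq v$ for all~$v$.

We treat the connected components of $G$ separately. One with fewer than $12$ vertices contains a cycle and can be taken as a single part. So assume that $G$ is connected and has at least $12$ and at most $n$ vertices.

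\smallskip
\noindent\textbf{Raising the degree.}
Root a spanning tree of $G$ at a leaf, so that every vertex has at most $d-1$ children. Cut off a minimal rooted subtree with at least $12$ vertices. It has at most $1+11(d-1)$ vertices. Repeat while at least $12$ vertices remain, and add the remainder, if any, to the last subtree removed. This partitions $V$ into \emph{blocks}, each spanned by a tree and of size between $12$ and $12d$.

Contract the spanning tree of each block, keeping loops and parallel edges, and call the resulting multigraph $Q$. A block $B$ has degree $(d-2)|B|+2$ in $Q$, so all degrees lie between $14$ and $D:=12d^2$. We regard a loop as a cycle of length one and a pair of parallel edges as a cycle of length two. A connected subgraph of $Q$ containing a cycle then corresponds to a connected subgraph of $G$ containing a cycle.

\smallskip
\noindent\textbf{Removing short cycles.}
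Choose a maximal family of vertex-disjoint cycles of length at most $2L$ in $Q$. Let $R_0$ be the set of vertices of $Q$ that they cover, and let $R$ be the set of the remaining vertices. Then $Q[R]$ has no cycle of length at most $2L$.

Every non-empty subgraph of $Q[R]$ has a vertex of degree at most two. Otherwise at least $3\cdot2^{L-1}>n$ non-backtracking walks of length $L$ would start at one of its vertices. Two of them would end at the same vertex, and their union would contain a cycle of length at most $2L$. Consequently, every non-empty $Y\subseteq R$ spans fewer than $2|Y|$ edges, and fewer than half of its vertices have degree at least $8$ in $Q[Y]$.

For $i=1,2,\dots$, let $R_i$ be the set of vertices of degree at most $7$ in the subgraph induced by $R\setminus(R_1\cup\dots\cup R_{i-1})$. Each step removes more than half of the remaining vertices, so $R=R_1\cup\dots\cup R_L$. For $i\ge1$, a vertex of $R_i$ has at most $7$ edges to $R_i\cup\dots\cup R_L$. Its degree is at least $14$, so it has at least $7$ edges to $R_0\cup\dots\cup R_{i-1}$. Choose exactly $7$ of these, and call them its \emph{downward edges}. Each vertex of $R$ is the lower end of at most $7$ downward edges.

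\smallskip
\noindent\textbf{Attaching the remaining vertices.}
Form a bipartite multigraph whose left side is $R$. Its right side consists of a second copy of $R$, together with a separate new vertex for each downward edge ending in $R_0$. Each downward edge joins its upper end, on the left, to its lower end or its new vertex, on the right. All left degrees equal $7$ and all right degrees are at most $7$, so Hall's theorem gives a matching that covers the left side.

We have thus selected one downward edge from every vertex of $R$, with no two ending at the same vertex of $R$. The selected edges partition $R$ into paths, and each path continues by a selected edge into $R_0$. The layer index strictly decreases along a path, so each path has at most $L$ vertices.

Group each of the chosen cycles with the paths attached to it. A vertex of a cycle has at most $D-2$ attached paths, so a group has at most $2L(1+(D-2)L)\le2DL^2$ vertices of~$Q$. The groups partition the vertices of $Q$, and each is connected and contains a cycle. The corresponding subsets of $V$ have size at most
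\[
 12d\cdot2DL^2=288d^3L^2.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{Balliu}
A.~Balliu et al.
\newblock Sinkless orientation made simple.
\newblock arXiv:2108.02655, 2021.

\bibitem{Beck}
J.~Beck.
\newblock An algorithmic approach to the Lov\'asz local lemma. I.
\newblock \emph{Random Structures Algorithms}, 2:343--365, 1991.

\bibitem{BL}
M.~Bednarska and T.~\L uczak.
\newblock Biased positional games for which random strategies are nearly optimal.
\newblock \emph{Combinatorica}, 20:477--488, 2000.

\bibitem{CE}
V.~Chv\'atal and P.~Erd\H{o}s.
\newblock Biased positional games.
\newblock \emph{Ann. Discrete Math.}, 2:221--229, 1978.

\bibitem{ES}
P.~Erd\H{o}s and H.~Sachs.
\newblock Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl.
\newblock \emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe}, 12:251--257, 1963.

\bibitem{GS}
H.~Gebauer and T.~Szab\'o.
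\newblock Asymptotic random graph intuition for the biased connectivity game.
\newblock \emph{Random Structures Algorithms}, 35:431--443, 2009.

\bibitem{GhSu}
M.~Ghaffari and H.-H.~Su.
\newblock Distributed degree splitting, edge coloring, and orientations.
\newblock arXiv:1608.03220, 2016.

\bibitem{HMS}
D.~Hefetz, M.~Mikala\v{c}ki and M.~Stojakovi\'c.
\newblock Doubly biased Maker--Breaker connectivity game.
\newblock \emph{Electron. J. Combin.}, 19, 2012. arXiv:1101.3932.

\bibitem{HKMNW}
R.~Hod, M.~Krivelevich, T.~M\"uller, A.~Naor and N.~Wormald.
\newblock Component games on random graphs.
\newblock \emph{Combinatorica}, 42, 2022. arXiv:2012.08821.

\bibitem{HN}
R.~Hod and A.~Naor.
\newblock Component games on regular graphs.
\newblock \emph{Combin. Probab. Comput.}, 23:75--89, 2014. arXiv:1301.0282.

\bibitem{Leh}
A.~Lehman.
\newblock A solution of the Shannon switching game.
\newblock \emph{J. Soc. Indust. Appl. Math.}, 12:687--725, 1964.
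\end{thebibliography}

\end{document}
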